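\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nt}{n_{tot}}
\newcommand{\nb}{\bar n}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\result}[1]{\par\medskip\noindent{\bf Result #1.} }
\newcommand{\pf}{\par\medskip\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}
\title{Quantum Metrology: The optimal detection of weak forces\\
with damped entangled oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well $N$ damped oscillators sharing $\nt$ photons can reveal
the presence of a weak force, as measured by the error exponent. For any damping
and bath temperature we find the exact optimum when a noise-free idler is
available. The damped oscillators can approach this optimum on their own if and
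only if their damping channel has positive quantum capacity. They then do so to
relative accuracy $O(\ln \nt/\nt)$. Coming within $\delta$ of the high energy
limit takes a number of oscillators of order $\ln(1/\delta)$, and no fewer. At zero
temperature and less than $50\%$ loss, the limiting exponent is twice that of the best
Gaussian state of the same oscillators.
\end{abstract}

\section{Introduction}

A classical force leaves a displacement on a harmonic oscillator, and non-classical
states make a small displacement easier to see~\cite{Caves}. Nemoto, Munro,
Milburn and Braunstein~\cite{Nemoto} considered $N$ undamped oscillators in the
entangled cat state $|\alpha,\ldots,\alpha\rangle+|-\alpha,\ldots,-\alpha\rangle$.
With $\nt\gg1$ photons in total, the minimum detectable displacement is
$\epsilon_{min}\simeq1/\sqrt{N(1+4\nt)}$. Here we find what replaces this law
when every oscillator is damped and the state is optimised.

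We first fix the model and its classical benchmark. Each oscillator $a_j$ is mixed,
with transmissivity $0<\eta<1$, with its own bath mode. That mode is in the thermal
state $\tau$ of mean occupation $\nb$, whose eigenvalues fall by the factor
$q=\nb/(\nb+1)$. The force then applies $D(i\epsilon)$ to each oscillator. (A force
acting during the damping has the same effect, with $\epsilon$ rescaled.) The damping
has the same form in every orthonormal mode basis, while the force involves only the
collective mode $a=\sum_ja_j/\sqrt N$. If $v$ is the collective bath mode, the
output and environment modes are
\begin{equation}\label{bs}
b=\sqrt\eta\,a+\sqrt{1-\eta}\,v,\qquad e=\sqrt{1-\eta}\,a-\sqrt\eta\,v,
\qquad\text{so that}\quad X_b=\frac{X_v}{\sqrt{1-\eta}}+\kappa X_e .
\end{equation}
Here $\kappa=\sqrt{\eta/(1-\eta)}$, and the quadratures of a mode are
$X_a=a+a^\dagger$ and $P_a=-i(a-a^\dagger)$. The force takes the damped state $\rho$
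to $\rho_\theta=e^{i\theta X_b}\rho\,e^{-i\theta X_b}$, with $\theta=\sqrt N\epsilon$.

To detect the force is to decide between $\rho$ and $\rho_\theta$. After $\nu$
independent runs, measured collectively, the least error probability is
$e^{-\nu\xi+o(\nu)}$, where~\cite{Chernoff}
\[
\xi=-\ln\inf_{0<s<1}Z_s,\qquad Z_s=\Tr\rho^{1-s}\rho_\theta^{\,s}.
\]
For a weak force we define the gain $G$ and the minimum detectable displacement by
\begin{equation}\label{emin}
\xi=GN\epsilon^2+o(\epsilon^2),\qquad \epsilon_{min}=\frac1{\sqrt{NG}} .
\end{equation}
For pure $\rho$ the gain is the variance of $X_b$, and (\ref{emin}) is the
sensitivity of Ref.~\cite{Nemoto}. Coherent states at $\nb=0$ give the standard
quantum limit $G=1$.

The related problem of \emph{estimating} $\epsilon$ is well understood. Squeezed
vacuum maximises the quantum Fisher information $F$ under damping~\cite{Latune}, and
it can be shared among $N$ sensors~\cite{ZZS}. But $F$ fixes the gain only within the
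window $F/8\le G\le F/4$, and strongly squeezed states with loss lie at the bottom
of that window. For detection itself there are fidelity bounds~\cite{Tsang} and
numerical evidence in favour of grid states~\cite{Koudia}. Teleportation
simulation~\cite{PL} gives the ceiling
\begin{equation}\label{Ginf}
G\le G_\infty=\frac{(\sqrt{\nb+1}-\sqrt{\nb})^2}{1-\eta},
\end{equation}
which is reached with infinite energy and an \emph{idler}. By an idler we always mean
an extra system that feels neither force nor damping, and whose energy is not counted.
What is the optimum at finite energy, and can it be reached when no part of the probe
is spared from damping?

\section{Weak force detection utilising a noise-free idler}

All probes below have finite mean photon number. The symbols $C$ and $c$ denote positive
constants that depend only on $\eta$ and $\nb$, and may change from line to line.

Let $\rho$ have eigenvalues $\lambda_i$ and put $U=e^{i\theta X_b}$. In a full
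eigenbasis of $\rho$,
\[
1-Z_s=\sum_{i\ne j}|U_{ij}|^2\left[(1-s)\lambda_i+s\lambda_j-\lambda_i^{1-s}\lambda_j^s\right].
\]
The bracket lies between $0$ and $\lambda_i+\lambda_j$. As the energy is finite,
$(U-1)_{ij}/\theta\to i(X_b)_{ij}$ in $\ell^2$ with weight $\lambda_i+\lambda_j$.
Hence $(1-Z_s)/\theta^2$ tends to
$\ev{X_b^2}-\sum|(X_b)_{ij}|^2\lambda_i^{1-s}\lambda_j^s$ uniformly in $s$. This is
largest at $s=1/2$. We recover the known fact~\cite{Calsamiglia} that the gain is a
Wigner--Yanase skew information,
\[
G=I(\rho,X_b),\qquad I(\omega,Y)=\Tr\omega Y^2-K(\omega,Y),\qquad
K(\omega,Y)=\Tr\sqrt\omega\,Y\sqrt\omega\,Y .
\]
It is convex in the state, and does not increase under channels that commute with
the displacement~\cite{Lieb,Petz}.

We use a variational form of $I$, of a kind standard for monotone
metrics~\cite{Petz}. Let $d\mu(t)=\pi^{-1}\sqrt t\,(1+t)^{-2}dt$ on $t>0$. The identity
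$(\sqrt\lambda-\sqrt{\lambda'})^2=2\int(\lambda-\lambda')^2(\lambda+t\lambda')^{-1}d\mu$
gives
\begin{equation}\label{var}
I(\omega,Y)=\int J_t\,d\mu(t),\qquad
J_t=\sup_A\left\{2\,{\rm Re}\,\ev{[Y,A]}-\ev{A^\dagger A}-t\ev{AA^\dagger}\right\}.
\end{equation}
Indeed, in an eigenbasis of $\omega$ the maximiser is
$A_{ij}=Y_{ij}(\lambda_j-\lambda_i)/(\lambda_j+t\lambda_i)$. By truncation, bounded $A$
give the same supremum. For $\omega=\tau$ and $Y=X_v$ the maximiser is linear in $v$
and $v^\dagger$:
\begin{equation}\label{lin}
A=\alpha_tv^\dagger-\beta_tv,\qquad
\alpha_t=\frac{1-q}{1+tq},\quad\beta_t=\frac{1-q}{q+t},\qquad
\tau A^\dagger+tA^\dagger\tau=[\tau,X_v].
\end{equation}
A direct sum over Fock states gives $K(\tau,X_v)=\sqrt{(2\nb+1)^2-1}$, so
$G_\infty=I(\tau,X_v)/(1-\eta)$.

Now take the pure zero-mean Gaussian state of $a$ and one idler mode in which $a$
has covariance matrix ${\rm diag}(V_X,V_P)$. Put $x=\sqrt{V_X-1/V_P}$ and
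$y=(1-\eta)(2\nb+1)$. With a convenient scaling of the idler, the covariance matrices
of the two $X$ quadratures and of the two $P$ quadratures after damping are
\[
{\sf X}=\begin{pmatrix}\eta V_X+y&\sqrt\eta\,x\\ \sqrt\eta\,x&1\end{pmatrix},\qquad
{\sf P}=\begin{pmatrix}\eta V_P+y&-\sqrt\eta\,xV_P\\ -\sqrt\eta\,xV_P&V_XV_P\end{pmatrix}.
\]
In normal modes ${\sf X}={\sf SDS}^T$ and ${\sf P}={\sf S}^{-T}{\sf DS}^{-1}$ with
${\sf D}$ diagonal, and the state is a product of thermal states. Thus
$K=[{\sf S}\sqrt{{\sf D}^2-1}\,{\sf S}^T]_{11}$. The gain of this state, and its best
value at $n$ photons, are
\begin{equation}\label{Gamma}
\gamma(V_X,V_P)=\left[{\sf X}-{\sf X}\sqrt{1-({\sf PX})^{-1}}\right]_{11},\qquad
\Gamma(n)=\max_{\substack{V_X+V_P\le4n+2\\ V_P\ge1/V_X>0}}\gamma(V_X,V_P).
\end{equation}

\result{1}{\it Every probe with at most $\nt$ photons on average in the $N$ oscillators
has $G\le\Gamma(\nt)$, and equality is attained with an idler. The function $\Gamma$ is
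concave, and $0\le G_\infty-\Gamma(n)\le C/n$. At $\nb=0$,
\begin{equation}\label{closed}
\gamma=\eta V_X+1-\eta-\frac{\eta(1-\eta)(V_X-1)^2}{\sqrt{u^2-u/w}},\qquad
u=\eta+(1-\eta)V_X,\quad w=\eta+(1-\eta)V_P,
\end{equation}
with $\gamma(1,1)=1$, and
\begin{equation}\label{asym}
\Gamma(n)=\frac1{1-\eta}-\frac{(3+2\sqrt2)\,\eta}{8(1-\eta)^2\,n}+O(n^{-2}).
\end{equation}}

The proof passes to the environment, as do purification bounds on the Fisher
information~\cite{Escher}, and establishes a Gaussian extremality property in the
sense of Ref.~\cite{WGC}.

\pf Purify the probe into the idler, which cannot lower $G$, and purify each bath mode
$v$ by a mode $v'$. After damping we have a pure state $\Psi$ of the detector's system
$B$ (outputs and idler) and the environment $E$ (all modes $e$ and $v'$). Call its
marginals $\rho$ and $\sigma$. For Hermitian $Y$ on $E$, the Schmidt decomposition
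$\Psi=\sum\sqrt{\lambda_i}\,|i\rangle|i\rangle$ gives
\[
2\ev{X_bY}=2\sum_{ij}\sqrt{\lambda_i\lambda_j}\,(X_b)_{ij}Y_{ij}
\le K(\rho,X_b)+K(\sigma,Y),
\]
with equality when $Y_{ij}=\overline{(X_b)_{ij}}$. Equivalently,
\begin{equation}\label{dual}
G\le\ev{(X_b-Y)^2}-I(\sigma,Y).
\end{equation}

Let $V$ be the matrix of symmetrised second moments of $X_a,P_a$ about the origin. We
compare the probe with the pure zero-mean two-mode Gaussian probe that has the same
$V$. Take $Y$ linear in the quadratures of the collective modes $e$ and $v'$. The first
term of (\ref{dual}) is then the same for both probes. In the second, restrict the
supremum (\ref{var}) to $A$ linear in those quadratures. This gives a lower bound on
$I(\sigma,Y)$ that depends only on $V$. For the Gaussian probe the lower bound is
exact, by (\ref{lin}) applied to each normal mode. So the right side of (\ref{dual})
is at most its value for the Gaussian probe.

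For that probe $\Psi$ is, up to local Gaussian unitaries, a product of two-mode
squeezed vacua~\cite{BR}. Its Schmidt bases are Fock bases of normal modes, so the
choice $Y_{ij}=\overline{(X_b)_{ij}}$ is linear and makes (\ref{dual}) an equality.
Hence the Gaussian probe has the largest gain for given $V$.

Mixing two probes, and recording the choice in the idler, averages both $G$ and $V$.
The largest gain is therefore concave in $V$. Complex conjugation preserves $G$ and
reverses the off-diagonal entry of $V$, so a diagonal $V$ is optimal. Since
$\Tr V\le4\nt+2$, this proves the bound, its attainment and the concavity of $\Gamma$.

At $\nb=0$ the mode $v'$ decouples and $e$ has covariance matrix ${\rm diag}(u,w)$.
By reflection symmetry the optimal $Y$ is proportional to $X_e$, whence
$K(\rho,X_b)=\ev{X_bX_e}^2/K(\sigma,X_e)$. Inserting
$\ev{X_bX_e}=\sqrt{\eta(1-\eta)}\,(V_X-1)$ and $K(\sigma,X_e)=\sqrt{u^2-u/w}$ gives
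(\ref{closed}). It can be rewritten as
\[
\gamma=\frac1{1-\eta}-\kappa^2\left[\frac1u+\frac{(u-1)^2}{u}
\left(\Big(1-\frac1{uw}\Big)^{-1/2}-1\right)\right],\qquad u+w\le2+4(1-\eta)n .
\]
The square bracket is at least $1/u+(1-1/u)^2/(2w)$, so at the optimum both $u$ and $w$
are of order $n$. There it equals $1/u+1/(2w)+O(n^{-2})$. At fixed $u+w$ the minimum of
$1/u+1/(2w)$ is $(1+1/\sqrt2)^2/(u+w)$, which gives (\ref{asym}).

To treat $\nb>0$, and for later use, we derive an exact formula for $G_\infty-G$.
Put $\|A\|_t^2=\|A\Psi\|^2+t\|A^\dagger\Psi\|^2$ and
$A_t=(\alpha_tv^\dagger-\beta_tv)/\sqrt{1-\eta}$. An operator $A$ on $B$ commutes with
$X_e$ and does not act on $v'$. Once $v'$ is traced out, $v$ is in the state $\tau$
independently of everything else. So (\ref{bs}) and (\ref{lin}) give
\[
\ev{[X_b,A]}=\frac{\ev{[X_v,A]}}{\sqrt{1-\eta}}
=\ev{A_t^\dagger A}+t\ev{AA_t^\dagger}.
\]
Completing the square in (\ref{var}), and using $\int\|A_t\|_t^2d\mu=G_\infty$, we
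obtain for every $\nb\ge0$
\begin{equation}\label{def}
\Delta:=G_\infty-G=\int\Delta_t\,d\mu(t),\qquad
\Delta_t=\inf_{A\ {\rm on}\ B}\|A-A_t\|_t^2 .
\end{equation}
In particular $G\le G_\infty$. Now take two-mode squeezed vacuum with $n$ photons in
$a$ and idler mode $\tilde a$. The operator
$\tilde v=(b-\sqrt\eta\,\tilde a^\dagger)/\sqrt{1-\eta}$ acts on $B$, and
$\tilde v-v=\kappa(a-\tilde a^\dagger)$. This difference and its adjoint both map $\Psi$
to vectors of squared norm $\kappa^2(\sqrt{n+1}-\sqrt n)^2$. Choose for $A$ the operator
$A_t$ with $v$ replaced by $\tilde v$. For $\nb>0$ we have
$\alpha_t,\beta_t\le C/(1+t)$, and so $\Delta\le C/n$. \done

\section{Weak force detection utilising encoded entangled states}

We now remove the idler. The $N-1$ modes orthogonal to $a$ are damped but do not feel
the force, so they can hold an encoded version of it. Error correction has been used
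before in distributed sensing~\cite{ZPJ}. What matters here is that only
$O(\ln\nt)$ qubits have to be stored.

Let ${\cal Q}$ be the quantum capacity of the damping channel of one oscillator. At
$\nb=0$ it is positive exactly when $\eta>1/2$~\cite{WPG}. In general it is positive
whenever $\ln\kappa^2$ exceeds the entropy of $\tau$~\cite{HW}.

\result{2}{\it Let ${\cal Q}>0$. For $\nt\ge C$ and $N\ge C\ln\nt$ there is a probe
without idler, with at most $\nt$ photons on average, such that
\begin{equation}\label{ach}
G\ge\Gamma(\nt-C\ln\nt)-C/\nt^2 .
\end{equation}
The best sensitivity of $N$ damped oscillators is therefore
\begin{equation}\label{main}
\epsilon_{min}=\frac{1+O(\ln\nt/\nt)}{\sqrt{N\,\Gamma(\nt)}} .
\end{equation}
If ${\cal Q}>0$ at transmissivity $\eta_0$, the constants are uniform in
$\eta_0\le\eta<1$ at fixed $\nb$.}

\pf We begin with the memory. Since ${\cal Q}>0$, a qubit can be encoded in some fixed
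number $N_0$ of modes so that encoding, damping and decoding form a qubit channel
$\Lambda_0$ with $\|\Lambda_0-{\rm id}\|_\diamond\le4^{-100}$. By truncating a slightly
better encoder, we may suppose that it uses at most a fixed number $E_0$ of photons.

For all large $m$ there is a code storing $\lfloor m/2\rfloor$ qubits in $m$ qubits
that corrects any $\lfloor m/100\rfloor$ errors~\cite{CS}. Concatenate the two codes and
expand $\Lambda_0^{\otimes m}=\sum_T(\Lambda_0-{\rm id})^{\otimes T}$ over subsets $T$ of
the qubits. After decoding, a term with $1\le|T|\le m/100$ is a multiple of the
identity channel. The multiple is zero, because the outputs of $\Lambda_0-{\rm id}$ are
traceless. The memory thus has diamond norm error at most
$2^m(4^{-100})^{m/100}=2^{-m}$. It occupies $mN_0$ modes and at most $mE_0$ photons.

Set $m=\lceil6\log_2\nt\rceil$, $k=\lceil2\log_2\nt\rceil$ and $n=\nt-mE_0$. The
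Gaussian state attaining $\Gamma(n)$ has Schmidt form proportional to
$\sum_jp^{j/2}S|j\rangle\otimes|j\rangle$. Here $S$ squeezes the mode $a$, and
$p\le n/(n+1)$. Our probe is
\begin{equation}\label{probe}
|\psi\rangle\propto\sum_{j<2^k}p^{j/2}\,S|j\rangle\otimes|j\rangle ,
\end{equation}
with the second factor stored in the memory, in $mN_0$ of the modes orthogonal to $a$.
Any remaining modes are in vacuum. The energy of $S|j\rangle$ increases with $j$, so the
truncation does not raise the energy, and the total is at most $\nt$. The discarded
probability is $p^{2^k}\le2^{-\nt}$.

Decoding commutes with the displacement, so it cannot increase $G$. Let $\rho'$ be the
decoded state and $\rho''$ the output of the ideal Gaussian probe. Then
\[
\|\rho'-\rho''\|_1\le2^{1-\nt/2}+2^{-m}=O(\nt^{-6}).
\]
Both states have $\ev{X_b^4}=O(\nt^2)$, because the truncated state of $a$ is at most
$(1-2^{-\nt})^{-1}$ times the Gaussian one. Put $R=\sqrt{\rho'}-\sqrt{\rho''}$ and
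$X=X_b$. Then
\[
I(\rho',X)-I(\rho'',X)=\Tr R\left(\sqrt{\rho'}X^2+X^2\sqrt{\rho''}
-X\sqrt{\rho'}X-X\sqrt{\rho''}X\right).
\]
The Powers--St\o rmer inequality gives $\|R\|_2^2\le\|\rho'-\rho''\|_1$. Each of the four
operators in the bracket has Hilbert--Schmidt norm at most $\ev{X^4}^{1/2}=O(\nt)$. The
difference is therefore $O(\nt^{-2})$, which proves (\ref{ach}).

Concavity gives $\Gamma(n)\ge(n/\nt)\Gamma(\nt)$, and
$\Gamma(\nt)\ge\Gamma(0)\ge(\sqrt{\nb+1}-\sqrt{\nb})^2$. Together with Result~1 this
gives (\ref{main}). Finally, a memory designed for $\eta_0$ works for every larger
$\eta$, since the decoder can first damp the memory modes further. \done

The same probes are asymptotically optimal at a fixed finite force. The Gaussian state
has $Z_{1/2}=e^{-\gamma\theta^2}$, and passing from $\rho''$ to $\rho'$ changes $Z_{1/2}$
by at most $2\|R\|_2$. Hence at fixed $\theta$ the exponent tends to the teleportation
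bound $G_\infty\theta^2$ as $\nt$ and $N$ grow.

\section{The necessity of many modes and of quantum capacity}

One might hope to reach $G_\infty$ with a few oscillators in a well chosen state, or
without any ability to store a qubit. Neither is possible.

\result{3}{\it For probes without idler, of any finite energy, the following hold.
\begin{itemize}
\item[(a)] $G\le G_\infty-c^N$ for every $N$.
\item[(b)] If ${\cal Q}=0$, then $G\le G_\infty-c$ for every $N$.
\item[(c)] If $\nb=0$ and $\eta\le1/2$, then $\xi\le N\epsilon^2$ for every $\epsilon$, so the vacuum is optimal.
\end{itemize}}

\pf By convexity it suffices in (a) and (b) to treat a pure probe $\psi$. We first show
that a nearly optimal probe leaves the environment nearly invariant under
displacements:
\begin{equation}\label{flat}
\|[e,\sigma]\|_1\le C\sqrt\Delta .
\end{equation}
By (\ref{def}) there is a $t\in[2,3]$ with $\Delta_t\le C\Delta$. Let $Y$ act on $E$
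with $\|Y\|\le1$. It commutes with every $A$ on $B$, so
\[
|\ev{[A_t,Y]}|\le\inf_A\left(\|(A_t-A)\Psi\|+\|(A_t-A)^\dagger\Psi\|\right)\le\sqrt{2\Delta_t}.
\]
Since $v=\sqrt{1-\eta}\,b-\sqrt\eta\,e$, we have
$[A_t,Y]=-\kappa[\alpha_te^\dagger-\beta_te,Y]$. Therefore
$\|[\alpha_te^\dagger-\beta_te,\sigma]\|_1\le C\sqrt\Delta$. Taking the adjoint gives
the same bound for $\alpha_te-\beta_te^\dagger$. As $\alpha_t-\beta_t\ge c$ on $[2,3]$,
a linear combination of the two yields (\ref{flat}).

\medskip\noindent{\it (a)} Let $h(z)=\pi^{-N}|\langle z|\psi\rangle|^2$, with
$z\in\mathbb C^N$, be the Husimi function of the probe. Let $\partial$ and
$\bar\partial$ differentiate in the collective coordinate. As $h$ is $e^{-|z|^2}$ times
the squared modulus of an entire function, it satisfies
$h^2=|\bar\partial h|^2-h\,\partial\bar\partial h$. Hence
$h\le|\bar\partial h|+|\partial\bar\partial h|$, and
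\begin{equation}\label{rigid}
1\le\|\bar\partial h\|_{L^1}+\|\partial\bar\partial h\|_{L^1}.
\end{equation}
Thus $h$ cannot be flat, whereas (\ref{flat}) says that a smoothed version of $h$ nearly
is. We connect the two by analytic continuation of the ordered distributions of
Ref.~\cite{CG}. With $\Pi_j$ the projector on total photon number $j$, define
\[
f_\zeta(z)=\pi^{-N}\sum_{j\ge0}\frac{\zeta^j}{(1+\zeta)^{j+N}}
\langle\psi|D(z)\Pi_jD(z)^\dagger|\psi\rangle,\qquad{\rm Re}\,\zeta>-\tfrac12 .
\]
The $j$th expectation value is non-negative and integrates to $\pi^N\Tr\Pi_j$. So
$f_\zeta$ is an analytic $L^1$-valued function of $\zeta$, with
$\|f_\zeta\|_{L^1}\le(|1+\zeta|-|\zeta|)^{-N}$.

Let $g_\zeta=(\pi\zeta)^{-N}e^{-|z|^2/\zeta}$, whose $L^1$ norm is
$(|\zeta|/{\rm Re}\,\zeta)^N$. We have $f_0=h$, and $f_\zeta=h*g_\zeta$ for real
$\zeta>0$. By analyticity $f_{\zeta+\zeta'}=f_\zeta*g_{\zeta'}$ whenever
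${\rm Re}\,\zeta'>0$.

Put $r=\kappa^2(\nb+1)$, and let $\sigma_e$ be the marginal of $\sigma$ on the $N$
modes $e$. By (\ref{bs}) its Husimi function is $(1-\eta)^{-N}f_r(z/\sqrt{1-\eta})$.
Since $\bar\partial\langle z|\sigma_e|z\rangle=\langle z|[e,\sigma_e]|z\rangle$,
(\ref{flat}) gives $\|\bar\partial f_r\|_{L^1}\le C\sqrt\Delta$.

Let ${\cal D}$ be either $\bar\partial$ or $\partial\bar\partial$. On the disc
$|\zeta-3r|\le r$, the function ${\cal D}f_\zeta$ is the convolution of
$\bar\partial f_r$ with $g_{\zeta-r}$ or with $\partial g_{\zeta-r}$. Its norm there is
at most $C^N\sqrt\Delta$. On the larger disc $|\zeta-3r|\le3r+1/4$ we have
${\cal D}f_\zeta=f_{\zeta-1/8}*{\cal D}g_{1/8}$, with norm at most $C^N$. The point
$\zeta=0$ lies on the intermediate circle of radius $3r$. Hadamard's three circles
theorem therefore gives
\[
\|{\cal D}h\|_{L^1}\le C^N\Delta^{\vartheta/2},\qquad
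\vartheta=\frac{\ln(1+1/(12r))}{\ln(3+1/(4r))}.
\]
As $\vartheta$ does not depend on $N$, (\ref{rigid}) gives $\Delta\ge c^N$.

\medskip\noindent{\it (b)} For $\nb=0$ this follows from (c), so let $\nb>0$. We may
assume $G\ge G_\infty/2$. We shall show that there are $\theta_0,c_0>0$, independent of
$\psi$ and $N$, such that
\begin{equation}\label{sep}
\|\rho_{\theta_0}-\rho\|_1\ge c_0 .
\end{equation}
With the probe and the other bath modes fixed, the damping defines a channel $\Phi$ from
the bath mode $v$ to $B$. By (\ref{bs}),
\[
\Phi(e^{i\theta X_v}\tau e^{-i\theta X_v})=\rho_{\sqrt{1-\eta}\,\theta}.
\]
Put $W=i[X_v,\tau]$. For a state $\omega$ with eigenvalues $\lambda_i$, the Fisher norm
$\|W\|_\omega^2=\sum|W_{ij}|^2/(\lambda_i+\lambda_j)$ contracts under
channels~\cite{Petz}. The inequality
$(\sqrt\lambda-\sqrt{\lambda'})^2\le(\lambda-\lambda')^2/(\lambda+\lambda')$ gives
$\|\Phi(W)\|_\rho^2\ge2(1-\eta)G\ge c$.

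Let $W_L$ be the restriction of $W$ to the lowest $L$ Fock levels. The only non-zero
entries of $W$ lie next to the diagonal and have modulus $(1-q)^2\sqrt{j+1}\,q^j$.
Consequently $\pm W_L\le C\sqrt L\,\tau$, while $\|W-W_L\|_1$ and $\|W-W_L\|_\tau$ are at
most $Ce^{-cL}$.

Since $\pm\Phi(W_L)\le C\sqrt L\,\rho$, the operator
$M=\int_0^\infty e^{-t\rho}\Phi(W_L)e^{-t\rho}dt$ has norm at most $C\sqrt L$. Thus
\[
\|\Phi(W_L)\|_\rho^2=\Tr M\Phi(W_L)\le C\sqrt L\left(\|\Phi(W)\|_1+Ce^{-cL}\right).
\]
For large $L$ the left side is bounded below by a positive constant. Fixing a large
enough $L$ gives $\|\Phi(W)\|_1\ge c$. Also $\|[X_v,[X_v,\tau]]\|_1\le C$. Taylor's
theorem then gives $\|\rho_\theta-\rho\|_1\ge c\theta-C\theta^2$ for $\theta>0$, which
proves (\ref{sep}).

Now send the equal mixture of $\psi$ and $e^{i\theta_0X_a/\sqrt\eta}\psi$ through the $N$
damping channels. The two outputs are $\rho$ and $\rho_{\theta_0}$. The two environment
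states are $\sigma$ and its displacement by $e^{i\theta_0X_e/\kappa}$, and by
(\ref{flat}) they differ in trace norm by at most $C\sqrt\Delta$.

For an ensemble of pure inputs, the coherent information is the difference
$\chi_B-\chi_E$ of the Holevo quantities of output and environment. For two
equiprobable states at trace norm distance $\ell$ one has $\ell^2/8\le\chi\le\ell/2$ in
nats. The lower bound is Pinsker's inequality, and the upper bound follows from
Ref.~\cite{BH}. The coherent information of a finite energy input is at most
$N{\cal Q}$~\cite{Devetak}. Hence ${\cal Q}=0$ forces
\[
0\ge\chi_B-\chi_E\ge c_0^2/8-C\sqrt\Delta ,
\]
that is, $\Delta\ge c$.

\medskip\noindent{\it (c)} Take first $\eta=1/2$ and a pure probe. Put
$U=e^{i\theta X_b}$ and $U'=e^{i\theta X_e}$. By (\ref{bs}),
$X_b-X_e=\sqrt2X_v$ with $v$ in vacuum. So, in the Schmidt bases,
\[
e^{-\theta^2}=\ev{U'^\dagger U}=\sum_{ij}\sqrt{\lambda_i\lambda_j}\,U_{ij}\overline{U'_{ji}}
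\le\Big(\sum_{ij}\lambda_i^{1-s}\lambda_j^s|U_{ij}|^2\Big)^{1/2}
\Big(\sum_{ij}\lambda_j^{1-s}\lambda_i^s|U'_{ji}|^2\Big)^{1/2}.
\]
The two sums are $Z_s$ for $\rho$ and for $\sigma$. They are equal, because a balanced
beam splitter with vacuum in one port gives both sides the same state. Hence
$Z_s\ge e^{-\theta^2}$ for all $s$. Joint concavity of $Z_s$~\cite{Lieb} extends this to
mixed probes. A transmissivity $\eta<1/2$ is a transmissivity $2\eta$ followed by $1/2$,
so it is covered too. The vacuum gives equality. \done

\section{Comparison and Discussion}

We compare these results at $\nb=0$ with the two standard probes. The entangled cat state
of Ref.~\cite{Nemoto} is a cat state of the mode $a$. Loss turns it into a mixture of
even and odd cats, with weights $\frac12(1\pm e^{-2(1-\eta)\nt})$ when the overlap of its
coherent components is neglected. In that approximation
\[
G_{cat}\simeq1+4\eta\nt\left(1-\sqrt{1-e^{-4(1-\eta)\nt}}\right).
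\]
This is $1+4\nt$ at $\eta=1$, but for any fixed loss it falls back to the standard
quantum limit as $\nt$ grows. By contrast $\Gamma(\nt)$ rises to $1/(1-\eta)$. As
$\eta\to1$ it tends to the squeezed state value $(\sqrt{\nt}+\sqrt{\nt+1})^2>1+4\nt$.
Being uniform in $\eta$, (\ref{main}) describes the whole crossover from
$1/\sqrt{4N\nt}$ to the floor $\sqrt{(1-\eta)/N}$.

Next take any Gaussian state of the $N$ oscillators, with $\eta>1/2$. By convexity we
may take it pure. In a suitable mode basis it is then a product of displaced squeezed
vacua, and its gain is at most the best single mode gain. Squeezing by a factor
$\varsigma\ge1$ in variance gives output variances $V_\pm=1-\eta+\eta\varsigma^{\pm1}$,
and the best quadrature has
\[
\frac1G=V_-+\sqrt{V_-^2-\frac{V_-}{V_+}}
=V_-+\Big(1-\frac1\varsigma\Big)
\sqrt{\eta(1-\eta)\frac{(1-\eta)\varsigma+\eta}{\eta\varsigma+1-\eta}}
\ \ge\ 2(1-\eta).
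\]
The last step holds because the fraction under the root is at least $(1-\eta)/\eta$.
No Gaussian state, including the distributed squeezed state of Ref.~\cite{ZZS}, therefore
exceeds $G_\infty/2$. At high energy the state (\ref{probe}) needs half as many runs as
any of them for the same small error probability. The advantage over squeezing
belongs to cold baths. Infinite squeezing gives $G=1/(2y)$, while
$G_\infty=1/(y+\sqrt{y^2-(1-\eta)^2})$, and the ratio tends to one as $\nb$ grows.

The closest recent work concerns the Fisher information for random signals. For these,
two-mode squeezed vacuum with an idler is optimal at finite energy~\cite{GGF}, numerical
evidence suggests that grid states can replace the idler~\cite{Gardner}, and the
undamped $N$ mode problem is treated in Ref.~\cite{Grochowski}. For a definite force our
optimum is a different state: the proof of (\ref{asym}) shows that $V_X/V_P\to\sqrt2$ at
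$\nb=0$. A $50\%$ loss bound analogous to Result~3(c) is known for the quadrature
coherence scale~\cite{Hertz}, a measure of non-classicality.

Our results concern independent runs, with ideal preparation and collective measurement
and no control during the damping. Result~2 is asymptotic in $\nt$, and we have not
tried to make its constants practical. At small $N$ or $\nt$ and without an idler,
Results~1 and~3 give upper bounds, which we have shown to be exact only in case~3(c).

{\bf To conclude}, the damped counterpart of the cat state law is
$\epsilon_{min}=1/\sqrt{N\Gamma(\nt)}$, with $\Gamma$ given by (\ref{Gamma}). It is exact
with an idler. Without one it is approached at large $\nt$ and $N$ precisely when the
damping channel has positive quantum capacity. Additional oscillators then help in two
ways. They supply the factor $1/\sqrt N$, and they protect the entanglement on which the
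gain depends. By Results~1, 2 and~3(a), a number of order $\ln(1/\delta)$ is necessary
and sufficient to bring the gain within $\delta$ of $G_\infty$.

\end{document}
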